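\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[algoruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Discounted Paths and the Integrality Gap\\
of Hypergraphic Steiner Tree Relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypergraphic relaxation of the Steiner tree problem has integrality gap at
most $\ln 4$. Goemans, Olver, Rothvo\ss\ and Zenklusen proved this with matroids
on blown-up LP solutions, and Traub and Zenklusen found a simpler proof by local
search. Both proofs use a harmonic potential, and both get the constant from a
random construction of witness trees.

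We give a short proof that needs neither. We connect the terminals by paths, and
charge the $j$th use of an edge $q^{j-1}$ times its cost. The cheapest solution is
a terminal minimum spanning tree for $q=1$ and gives an optimal Steiner tree for
$q=0$. A greedy induction shows that each component can be spanned at $2/(2-q)$
times its cost. An exchange argument turns this into a bound on a derivative, and
so the gap is at most $\int_0^1 \frac{2}{2-q}\,dq=\ln 4$.

Lowering $q$ in small steps gives a deterministic polynomial-time algorithm that
rounds any feasible solution $x$ to a Steiner tree of cost at most
$\ln 4\cdot\cost(x)$, with no loss of $\epsilon$. The bound of $\frac{73}{60}$ on
the gap for quasi-bipartite graphs follows from the same integral.
\end{abstract}

\section{Introduction}

The Steiner tree problem asks for a cheapest tree connecting given terminals in a
graph. A minimum spanning tree on the terminals is within a factor $2$ of the
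optimum. Greedy methods, beginning with that of Zelikovsky~\cite{Zel93}, lowered
this factor to about $1.55$~\cite{RZ05}. Byrka, Grandoni, Rothvo\ss\ and
Sanit\`a~\cite{BGRS13} reached $\ln 4+\epsilon$ by iteratively rounding a
hypergraphic relaxation, but bounded its integrality gap only by $1.55$; see
also~\cite{CKP10b}. Goemans, Olver, Rothvo\ss\ and Zenklusen~\cite{GORZ12} then
showed that every feasible solution can be rounded deterministically at a loss of
a factor $\ln 4$. This is the theorem we reprove. To our knowledge the constant has
not been improved; see~\cite{PT26} for a recent account.

The proof in~\cite{GORZ12} keeps a fractional solution feasible while components
are contracted. For this it needs a matroid of edge removals and a lower bound on
submodular functions by partition functions. The simplest proof we know of is by
Traub and Zenklusen~\cite{TZ22}, who improve an integral solution by local
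exchanges and obtain a tree of cost at most $\ln 4+\epsilon$ times the LP value.
The two proofs share a potential, in which an edge with $k$ ``witnesses'' is
weighted by the harmonic number $H(k)$. They also share the witness tree theorem
of~\cite{BGRS13}, which supplies the constant. To prove that theorem one makes each
component binary, marks its edges at random, determines the distribution of the
number of witnesses, and sums the series $\sum_k 2^{-k}H(k)$. A deterministic
algorithm needs, in addition, a derandomization or a dynamic program.
(Witness trees are also used in the note~\cite{Note11} on the directed form of the
relaxation.)

We replace the harmonic prices $1,\frac12,\frac13,\dots$ for successive uses of an
edge by the geometric prices $1,q,q^2,\dots$, and let $q$ move from $1$ to $0$. The
advantage is that an edge which has been used once behaves exactly like a fresh
edge of $q$ times the cost. The witness tree theorem can then be replaced by a
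direct induction: join two sibling terminals, and keep the cheaper branch. The
constant $\ln 4$ comes from a single integration at the end. The proof of the gap
consists of this induction, one run of Kruskal's algorithm and that integration.
It uses no randomness and no bound on the size of components, and it relies on no
outside result.

Several ingredients are borrowed. Our link trees are the witness trees
of~\cite{BGRS13}, with each edge realized as a path. The exchange step, which
inserts such a tree and drops old connections according to their marginal savings,
is that of~\cite{TZ22}. Lemma~\ref{lem:bridge} is the bridge lemma
of~\cite{BGRS13}, in the undirected form given in~\cite{CKP10b}; we include a
counting proof. Keeping the cheaper branch recalls the standard bound on the loss
of a component~\cite{KZ97}. The function that we differentiate is a multilinear
extension. In submodular maximization, such functions are followed over time by the
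continuous greedy algorithm~\cite{CCPV11} and, closer to our setting, by the swap
process of Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26}, while Filmus and
Ward~\cite{FW14} use an integrated form as a local search potential. What we believe
to be new is the use of a moving discount for Steiner trees, and the greedy
induction that it makes possible.

\section{Discussion of results and techniques}\label{sec:overview}

This section contains the whole argument for the integrality gap, apart from two
lemmas that are proved in Section~\ref{sec:deeper}. The algorithm is analyzed in
Appendix~\ref{app:alg}.

\subsection{The component-based LP}

We are given a connected graph $G=(V,E)$ on $n$ vertices, costs
$c:E\to\mathbb{R}_{\ge0}$, and a set $R\subseteq V$ of at least two terminals. Let
$\OPT$ be the cost of a cheapest Steiner tree. A \emph{component} is a subtree $C$
of $G$ with at least one edge, whose leaves are terminals and whose other vertices
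are not. We write $R(C)$ for its terminals and $c(C)$ for its cost. With
$z^+=\max\{z,0\}$, the relaxation of Warme~\cite{War98} minimizes
$\cost(x)=\sum_C x_C\,c(C)$ subject to
\begin{equation}\tag{\textsc{lp}}\label{eq:LP}
\begin{aligned}
\sum_C x_C\,(|S\cap R(C)|-1)^+ &\le |S|-1
   &&\text{for all } \emptyset\ne S\subseteq R,\\
\sum_C x_C\,(|R(C)|-1) &= |R|-1,\\
x_C&\ge 0 &&\text{for all components } C.
\end{aligned}
\end{equation}
This is the formulation used in~\cite{GORZ12}. The other hypergraphic relaxations
have the same value~\cite{CKP10a}.

\subsection{Link trees and discounts}

A \emph{link} is a path in $G$ between two distinct terminals. A \emph{link tree}
on $S\subseteq R$ is a set of links that form a spanning tree of $S$ when each link
is regarded as an edge between its two ends. Different links may share edges of
$G$. The union of the links of a link tree on $R$ contains a Steiner tree.

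For a set $T$ of links, let $k_e(T)$ be the number of its links that use the edge
$e$. For $q\in[0,1]$, the \emph{discounted length} of $T$ is
\[
\ell_q(T)=\sum_{e:\,k_e(T)\ge1} c(e)\,\bigl(1+q+\dots+q^{k_e(T)-1}\bigr).
\]
Throughout, $0^0=1$. Thus $\ell_1(T)$ is the total length of the links, and
$\ell_0(T)$ is the cost of their union. Put
\[
\alpha(q)=\frac{2}{2-q}\in[1,2].
\]

\begin{lemma}\label{lem:component}
Let $C$ be a component, $e^*$ an edge of $C$, and $q\in[0,1]$. There is a link tree
$W$ on $R(C)$, with all links inside $C$, such that
\[
\ell_q(W)\;\le\;\alpha(q)\,c(C)-(\alpha(q)-1)\,c(e^*)\;\le\;\alpha(q)\,c(C).
\]
It can be found in polynomial time.
\end{lemma}

The term with $e^*$ matters only for the algorithm, where it pays for moving $q$ in
discrete steps.

\subsection{Exchanging links}

The constraints of~\eqref{eq:LP} enter through the following form of the bridge
lemma. We write $w(D)=\sum_{P\in D}w(P)$.

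\begin{lemma}\label{lem:bridge}
Let $T$ be a link tree on $R$ with weights $w:T\to\mathbb{R}_{\ge0}$, and for each
component $C$ let $W_C$ be a link tree on $R(C)$. There are sets $D_C\subseteq T$,
each computable in polynomial time from $T$, $w$ and $W_C$, such that
\[
T_C:=(T\setminus D_C)\cup W_C
\]
is a link tree on $R$, and $\sum_C x_C\,w(D_C)\ge w(T)$ for every feasible solution
$x$ of~\eqref{eq:LP}.
\end{lemma}

Given $q$ and $T$, we always apply the lemma with the weights
\[
w(P)=\sum_{e\in P}c(e)\,q^{k_e(T)-1}\qquad(P\in T).
\]
So $w(P)$ is the amount by which $\ell_q(T)$ falls if $P$ alone is deleted. We
denote the total weight by
\[
s_q(T):=w(T)=\sum_{e:\,k_e(T)\ge1}c(e)\,k_e(T)\,q^{k_e(T)-1}.
\]

\begin{proposition}\label{prop:key}
For every feasible $x$, every $q\in[0,1]$, every link tree $T$ on $R$ and every
choice of the $W_C$,
\[
s_q(T)\;\le\;\sum_C x_C\,\ell_q(W_C)\;+\;\sum_C x_C\,\bigl(\ell_q(T)-\ell_q(T_C)\bigr).
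\]
\end{proposition}
\begin{proof}
The prices $1,q,q^2,\dots$ of successive uses of an edge are nonincreasing. Hence
deleting $D_C$ from $T$ saves at least $w(D_C)$, and then adding $W_C$ costs at most
$\ell_q(W_C)$. That is,
\[
w(D_C)\le \ell_q(W_C)+\ell_q(T)-\ell_q(T_C).
\]
Multiply by $x_C$, sum over $C$, and apply Lemma~\ref{lem:bridge}.
\end{proof}

\subsection{The integrality gap}

The quantity $s_q(T)$ is also a derivative. Define
\[
f_q(T):=(1-q)\,\ell_q(T)=\sum_{e:\,k_e(T)\ge1}c(e)\,\bigl(1-q^{k_e(T)}\bigr).
\]
(This is the expected cost of the union of the links if each is deleted
independently with probability $q$.) Then
\begin{equation}\label{eq:deriv}
f_1(T)=0,\qquad f_0(T)=\ell_0(T),\qquad \frac{d}{dq}f_q(T)=-s_q(T).
\end{equation}
Let $\lambda_q(C)$ be the least value of $\ell_q$ over all link trees on $R(C)$.

\begin{theorem}\label{thm:gap}
For every feasible solution $x$ of~\eqref{eq:LP},
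\[
\OPT\;\le\;\sum_C x_C\int_0^1\lambda_q(C)\,dq\;\le\;\ln 4\cdot\cost(x).
\]
\end{theorem}
\begin{proof}
Let $g(q)$ be the minimum of $f_q(T)$ over all link trees $T$ on $R$. As a minimum
of finitely many polynomials, $g$ is continuous, and $[0,1]$ splits into finitely
many intervals on each of which a single $T$ attains the minimum. At an interior
point $q$ of such an interval, this $T$ also minimizes $\ell_q$. So the last sum in
Proposition~\ref{prop:key} is at most zero, and with the best choice of each $W_C$
we get
\[
-g'(q)=s_q(T)\le\sum_C x_C\,\lambda_q(C).
\]
Integrating proves the first inequality, because $g(0)\ge\OPT$ and $g(1)=0$. The
second follows from Lemma~\ref{lem:component}, since
$\int_0^1\alpha(q)\,dq=\ln 4$.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

The proof above used the minimality of $T$ only against the trees $T_C$. To make it
efficient, we lower $q$ in small steps, and at each step we make exchanges for as
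long as they help noticeably. The starting point is a link tree of least total
length. This is a minimum spanning tree of $R$ in the shortest-path metric, with
shortest paths as its links.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A graph $G$ with rational costs $c$, terminals $R$, and a list $\mathcal{L}$
of components.}
\KwResult{A Steiner tree.}
\BlankLine
$T\gets$ a link tree on $R$ that minimizes $\ell_1$\;
$N\gets 6n$,\quad $\eta\gets\ell_1(T)/(2nN)$\;
\For{$i=N,N-1,\dots,1$}{
  $q\gets i/N$\;
  For each $C\in\mathcal{L}$, find $W_C$ by Lemma~\ref{lem:component}, with $e^*$ a
  most expensive edge of $C$\;
  \lWhile{some $C\in\mathcal{L}$ has $\ell_q(T_C)<\ell_q(T)-\eta$}{$T\gets T_C$}
}
\Return a spanning tree of the union of the links in $T$\;
\caption{Rounding with a moving discount.}\label{alg}
\end{algorithm}

Taking $\mathcal{L}$ to be the support of $x$ in the next statement gives the main
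theorem of~\cite{GORZ12}, by a different algorithm.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} is deterministic, makes at most $12n^2$ exchanges, and runs in
polynomial time. For every feasible solution $x$ of~\eqref{eq:LP} with support in
$\mathcal{L}$, the Steiner tree it returns has cost at most $\ln 4\cdot\cost(x)$.
\end{theorem}

For each fixed $\epsilon>0$, a feasible $x$ whose cost is at most $1+\epsilon$ times
the optimum of~\eqref{eq:LP} can be computed in polynomial
time~\cite{BD97,BGRS13}. As in~\cite{GORZ12}, combining this fact with
Theorem~\ref{thm:main} gives a deterministic $(\ln 4+\epsilon)$-approximation
measured against the LP value.

\subsection{Quasi-bipartite graphs}

For a fixed link tree $W$ we have
\begin{equation}\label{eq:harmonic}
\int_0^1\ell_q(W)\,dq=\sum_e c(e)\,H(k_e(W)),
\qquad\text{where } H(k)=\sum_{j=1}^k\frac1j .
\end{equation}
The right side is the potential of~\cite{GORZ12,TZ22}. Those proofs, in effect,
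integrate first and then look for one good $W$, whereas we choose $W$ separately for
each $q$. By Theorem~\ref{thm:gap} and~\eqref{eq:harmonic}, bounds on the harmonic
potential still bound the gap. In particular, we recover the bound
of~\cite{GORZ12} for \emph{quasi-bipartite} graphs, in which no two non-terminals
are adjacent.

\begin{theorem}\label{thm:quasi}
If $G$ is quasi-bipartite, then $\OPT\le\frac{73}{60}\cost(x)$ for every feasible
solution $x$ of~\eqref{eq:LP}.
\end{theorem}

The calculation is in Appendix~\ref{app:quasi}. For these graphs we claim only the
bound on the gap, and we do not revisit the results of~\cite{GORZ12} on separation,
hardness or the bidirected cut relaxation.

\section{Deeper into link trees}\label{sec:deeper}

\subsubsection*{Proof of Lemma~\ref{lem:component}}

Write $\alpha=\alpha(q)$, so that $1/\alpha=1-q/2$. We use induction on $|R(C)|$,
for all nonnegative cost functions at once. If $|R(C)|=2$, then $C$ is itself a
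link. We take $W=\{C\}$, and the bound holds because $(\alpha-1)(c(C)-c(e^*))\ge0$.

Otherwise, among the vertices of degree at least $3$ in $C$, let $v$ be one that is
farthest from $e^*$, counting edges. At least two branches of $C$ at $v$ avoid
$e^*$. By the choice of $v$, they are paths $P_1,P_2$ from $v$ to terminals. Name
them so that $c(P_1)\le c(P_2)$, and let $b=c(P_1)+c(P_2)$.

Delete the branch $P_2$, and multiply the costs on $P_1$ by $q$. This leaves a
component $C'$ with one terminal fewer and with new costs $c'$. They satisfy
$c'(e^*)=c(e^*)$ and
\[
c'(C')=c(C)-b+q\,c(P_1)\le c(C)-b+\frac{qb}{2}=c(C)-\frac b\alpha .
\]
Let $W'$ be the link tree that induction gives for $C'$, $c'$ and $e^*$. Add to it
the link $P_1\cup P_2$, which attaches the deleted terminal. The result is a link
tree $W$ on $R(C)$.

To evaluate $\ell_q(W)$, count the new link first. It pays $b$. Each later use of an
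edge of $P_1$ then carries one extra factor $q$, which is exactly what $c'$ records.
So, writing $\ell'_q$ for discounted length under $c'$,
\[
\ell_q(W)=b+\ell'_q(W')\le b+\alpha\,c'(C')-(\alpha-1)\,c(e^*)
\le\alpha\,c(C)-(\alpha-1)\,c(e^*).
\]
The construction takes fewer than $n$ such steps.\qed

\subsubsection*{Proof of Lemma~\ref{lem:bridge}}

Regard links as edges on the vertex set $R$; a link in both $T$ and $W_C$ counts as
two parallel edges. List $T$ as $P_1,\dots,P_m$ in order of nondecreasing weight,
where $m=|R|-1$. As in Kruskal's algorithm, start from $W_C$, go through
$P_1,\dots,P_m$, and add each link unless it closes a cycle. Let $D_C$ be the set of
rejected links. The result $T_C$ is acyclic and connects everything that $T$ does,
so it is a link tree on $R$.

Fix $i\in\{0,\dots,m\}$, let $F_i=\{P_1,\dots,P_i\}$, and let $\mathcal{S}_i$ be the
partition of $R$ into the connected parts of the forest $(R,F_i)$. Suppose that
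$R(C)$ meets $t$ of these parts. Adding $W_C$ to $F_i$ merges those $t$ parts into
one, so the forest built after $i$ steps has $i+t-1$ links. It was selected from
$i+|R(C)|-1$ links, and therefore
\[
|D_C\cap F_i|=|R(C)|-t=\sum_{S\in\mathcal{S}_i}(|S\cap R(C)|-1)^+ .
\]
The constraints of~\eqref{eq:LP} now give
\[
\sum_C x_C\,|D_C\cap F_i|\le\sum_{S\in\mathcal{S}_i}(|S|-1)=i,
\]
with equality for $i=m$, where $\mathcal{S}_m=\{R\}$. Subtracting the inequality for
$i$ from the equality for $m$, we obtain
\[
\sum_C x_C\,|D_C\setminus F_i|\ge m-i=|T\setminus F_i|.
\]
For each $\theta\ge0$, the links of $T$ of weight greater than $\theta$ form one of
the sets $T\setminus F_i$. Since
$w(D)=\int_0^\infty|\{P\in D: w(P)>\theta\}|\,d\theta$ for every $D\subseteq T$,
integrating over $\theta$ yields $\sum_C x_C\,w(D_C)\ge w(T)$.\qed

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:alg}

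\paragraph{Running time.}
The quantity $\ell_q(T)$ is nonnegative and starts at $2nN\eta$. It does not
increase when $q$ is lowered, and each exchange reduces it by more than $\eta$. So
there are at most $2nN=12n^2$ exchanges (and none if $\eta=0$). All numbers involved
are built from the costs and from powers $(i/N)^j$ with $j\le n$, so they have
polynomial size.

\paragraph{Cost.}
Let $L=\cost(x)$. The initial tree minimizes $\ell_1$, and $s_1=\ell_1$. By
Proposition~\ref{prop:key} and Lemma~\ref{lem:component} with $q=1$, its length is
at most $2L$. Hence $\eta\le L/(nN)$.

A component $C$ has fewer than $n$ edges, so its most expensive edge costs at least
$c(C)/n$. The trees $W_C$ used by the algorithm therefore satisfy
\[
\ell_q(W_C)\le a(q)\,c(C),\qquad\text{where } a(q)=\alpha(q)-\frac{\alpha(q)-1}{n}.
\]
Let $q_i=i/N$, and let $T^i$ be the tree at the end of round $i$. At that moment no
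exchange gains more than $\eta$. The equality in~\eqref{eq:LP} implies
$\sum_C x_C\le n$, so Proposition~\ref{prop:key} gives
\[
s_{q_i}(T^i)\le a(q_i)\,L+n\eta\le\Bigl(a(q_i)+\frac1N\Bigr)L.
\]
Set $T^0=T^1$. The exchanges made at a given $q$ do not increase $f_q$, and
$s_q(T^i)$ is nondecreasing in $q$. By~\eqref{eq:deriv}, for $1\le i\le N$,
\[
f_{q_{i-1}}(T^{i-1})\le f_{q_{i-1}}(T^i)
= f_{q_i}(T^i)+\int_{q_{i-1}}^{q_i}s_q(T^i)\,dq
\le f_{q_i}(T^i)+\frac1N\Bigl(a(q_i)+\frac1N\Bigr)L.
\]
We sum these inequalities, using $f_1(T^N)=0$. The function $a$ is nondecreasing and
$a(1)-a(0)\le1$, so $\frac1N\sum_i a(q_i)\le\int_0^1a(q)\,dq+\frac1N$. The tree
returned thus costs at most
\[
f_0(T^0)\le\Bigl(\int_0^1a(q)\,dq+\frac2N\Bigr)L
=\Bigl(\ln4-\frac{\ln4-1}{n}+\frac1{3n}\Bigr)L\le\ln4\cdot L,
\]
because $\ln4-1>\frac13$.\qed

\section{Proof of Theorem~\ref{thm:quasi}}\label{app:quasi}

By Theorem~\ref{thm:gap}, it suffices to show that
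$\int_0^1\lambda_q(C)\,dq\le\frac{73}{60}c(C)$ for each component $C$. This is clear
if $C$ is a single edge. Otherwise $C$ is a star with $d\ge2$ edges. As
in~\cite{GORZ12}, we link the terminal on a cheapest edge to each of the other
terminals. That edge costs at most $c(C)/d$ and is used $d-1$ times, and every other
edge is used once. By~\eqref{eq:harmonic},
\[
\int_0^1\lambda_q(C)\,dq\le(1+\beta_d)\,c(C),
\qquad\text{where }\beta_d=\frac{H(d-1)-1}{d}.
\]
For $d=2,3,4,5$ the values of $\beta_d$ are $0,\frac16,\frac5{24},\frac{13}{60}$.
For $d\ge5$, the number $\beta_{d+1}=(d\beta_d+\frac1d)/(d+1)$ is a weighted average
of $\beta_d$ and $\frac1d<\frac{13}{60}$. Hence $\beta_d\le\frac{13}{60}$ for all
$d\ge2$.\qed

\end{document}
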